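\documentclass[twoside,centertags]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\To}{\longrightarrow}
\newcommand{\cell}{/\!\!/}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Integral models of smooth and proper algebras}
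\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14A22, 14A30, 16E45, 55P43}
\keywords{associative algebra, moduli stack, valuative criterion, finite localization, smooth and proper algebra, finite ring spectrum}

\begin{abstract}
We prove a multiplicative version of the extension theorem of Thomason and Trobaugh: a smooth and proper algebra over a finite localization of a base extends to a proper algebra over the base if and only if its underlying perfect module extends. Morphisms extend too, and over a discrete valuation ring this characterizes smoothness. It follows that the moduli stack of algebras on perfect modules satisfies the existence part of the valuative criterion of properness at all smooth algebras. We show that it fails at other points. As an application, any smooth and proper DG algebra over $\mathbb Q$, and any finite-dimensional one, is the rationalization of an $A$-infinity ring structure on a finite wedge of spheres.
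\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an integral domain with fraction field $K$, and let $A$ be a unital associative $K$-algebra with basis $\{1,e_1,\dots,e_n\}$ and multiplication table
$$e_i\cdot e_j=c_{ij}^0+\sum_{k=1}^n c_{ij}^ke_k .$$
If $s\in V$ is a common denominator of the structure constants, then $1,se_1,\dots,se_n$ span a $V$-subalgebra $A'\subset A$, an order. Thus, any $K$-point of the moduli stack of algebras on vector bundles comes from a $V$-point. The same argument applies to morphisms. Given a $V$-algebra $R$, any morphism $A\to R\otimes_VK$ comes from a morphism $A'\to R$ once $s$ is divisible enough.

In homotopical algebraic geometry \cite{hagII}, vector bundles are replaced with perfect modules, and the base may be a commutative ring spectrum. Muro \cite{muro} constructed the moduli stack of algebras in this generality and proved that it is affine over the stack of perfect modules. He also found that the stack of algebra structures on a perfect module need not be finitely presented. This breaks the previous argument. A DG algebra with finite-dimensional homology has infinitely many structure constants, those of the operations $m_2,m_3,\dots$ of a minimal model, and we will see that their denominators cannot always be cleared. Over the sphere spectrum $\mathbb S$ there is a problem even for ordinary algebras, since the multiplication of an order need not lift coherently to its Moore spectrum.

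In this paper we show that the classical picture is recovered, over any base, for \emph{smooth} algebras, i.e.~those which are perfect as bimodules over themselves. Smooth algebras with perfect underlying module are the non-commutative analogues of smooth and proper varieties, and the derived category of any such variety is described by one of them.

We work in a stable symmetric monoidal $\infty$-category $\C C$ generated by its perfect objects, equipped with a finite localization $L\colon\C C\to\C C_L$, see Definition \ref{base}. The main examples are extension of scalars from $V$ to $K$, restriction from a scheme to a quasi-compact open subscheme, rationalization of spectra, and the chromatic localizations $L_n^f$. Algebras are unital and associative up to coherent homotopy. An algebra is \emph{proper} if its underlying object is perfect. A \emph{model} of an algebra $A$ in $\C C_L$ is an algebra $A'$ in $\C C$ with an equivalence $LA'\simeq A$. Our main result is the following.

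\begin{thm}\label{main}
Let $A$ be a smooth and proper algebra in $\C C_L$.
\begin{enumerate}
\item The algebra $A$ has a proper model if and only if the class of its underlying object is in the image of $K_0(\C C)\to K_0(\C C_L)$.
\end{enumerate}
Assume that this is the case.
\begin{enumerate}\setcounter{enumi}{1}
\item The $\infty$-category of proper models $A'$ of $A$ is cofiltered and, for any algebra $R$ in $\C C$, localization induces an equivalence of spaces of algebra morphisms
$$\colim_{A'}\Map(A',R)\stackrel{\sim}\To\Map(A,LR).$$
\item Any proper model $A'$ receives a morphism of proper models $A''\to A'$ which factors through a finitely presented, hence smooth, algebra in $\C C$.
\end{enumerate}
\end{thm}

The condition in (1) is the one found by Thomason and Trobaugh \cite{tt} for the extension of perfect complexes. The multiplication therefore creates no new obstruction. The condition is empty when $\C C_L$ is the derived category of a field, and it can always be achieved by a Morita equivalence. No blow-up or finite extension of the base is needed.

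By (2), smooth and proper algebras satisfying this condition are the same as their proper models up to isogeny (Corollary \ref{raynaud}), in analogy with Raynaud's description of rigid spaces by formal models \cite{raynaud}. A single model cannot in general be both smooth and proper, since there is bad reduction. Nevertheless, by (3), the pro-object formed by all proper models is also a pro-object of smooth algebras.

When $L$ inverts scalars, we can prescribe the underlying module of the model.

\begin{thm}\label{lattice}
Let $\Bbbk$ be a commutative ring spectrum, $S\subset\pi_0\Bbbk$ a multiplicative set, and $F$ a perfect $\Bbbk$-module. Let $A$ be an algebra over $S^{-1}\Bbbk$ with underlying module $S^{-1}(\Bbbk\oplus F)$, whose unit is the inclusion of the first summand. If $A$ has a proper model, e.g.~if $A$ is smooth, then it has a model with underlying module $\Bbbk\oplus F$.
\end{thm}

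In particular, any smooth and proper DG algebra over $K$ has a minimal $A$-infinity model with all structure constants in $V$. Our method also applies to endomorphism algebras of perfect modules over smooth and proper algebras. Over the sphere we obtain the following realization theorem.

\begin{cor}\label{sphere}
Let $A$ be a DG algebra over $\mathbb Q$ of one of the following kinds:
\begin{enumerate}
\item smooth and proper,
\item finite-dimensional,
\item the derived endomorphism algebra of a perfect complex on a proper $\mathbb Q$-scheme.
\end{enumerate}
Then $A$ is the rationalization of an $A$-infinity ring structure on a finite wedge of spheres. In particular, any ordinary finite-dimensional $\mathbb Q$-algebra contains an order whose Moore spectrum is an $A$-infinity ring inducing the given product.
\end{cor}

Smoothness is the exact hypothesis for the extension of morphisms, and it cannot be dropped from Theorem \ref{main} (1).

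\begin{thm}\label{sharp}
Let $V$ be a discrete valuation ring with fraction field $K$, or let $V=\mathbb S$ and $K=\mathbb Q$.
\begin{enumerate}
\item A proper $K$-algebra $A$ is smooth if and only if, for any $V$-algebra $R$, any morphism $A\to R\otimes_VK$ comes from a morphism $A'\to R$ with $A'$ a proper model.
\item If $K$ has characteristic zero, there is a proper $K$-algebra with no proper model.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} exchanges smoothness and properness. The algebra $A$ is the commutant of its own right action. We extend the underlying object of $A$ to a perfect object $M$ of $\C C$, and we construct a \emph{smooth} model $B$ of $A$ which acts on $M$. The commutant of $B$ is then a \emph{proper} model. The crucial step is the construction of $B$ (Theorem \ref{neron}). Ordinary cells are not enough, since $A$ is in general only a retract of a finite cell algebra. We cut out this retract by means of a single cell indexed by a perfect bimodule, and we compute the obstruction to extending that bimodule.

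The closest earlier results are those of To\"en and of Burklund. To\"en and Vaqui\'e \cite{tv} proved that smooth and proper DG algebras are finitely presented, and To\"en \cite{toen} showed that they descend along filtered colimits of base rings. This spreads a smooth and proper $K$-algebra over some open subset of $\operatorname{Spec}V$. Our theorem is about the remaining points. Burklund \cite{burklund} constructed ring structures on quotients of the unit, such as $\mathbb S/8$ and $\mathbb S/p^2$. In our language these are proper models of the zero algebra. We use his theorem in the proof of Theorem \ref{lattice}, but not in that of Theorem \ref{main}.

Two ideas are borrowed from Efimov. The first is to measure the difference between a retract and a finite cell object by the $K_0$-class of the diagonal bimodule \cite{wall}. The second is to approximate an algebra by finitely presented ones and pass to their modules which are perfect over the base, compare \cite{inverse,rigidity}. We do not address the existence of regular models, nor algebras over other operads.

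Section \ref{prelim} fixes terminology and collects some facts on bimodules. Smooth models are constructed in Section \ref{fp}, and proper models in Section \ref{proper}, where we prove Theorem \ref{main}. Theorem \ref{lattice} and Corollary \ref{sphere} are proved in Section \ref{given}, and Theorem \ref{sharp} in Section \ref{nonsmooth}.

\section{Algebras and bimodules}\label{prelim}

We use the language of \cite{ha}. All limits, colimits and tensor products are derived.

\begin{defn}\label{base}
A \emph{base category} is a compactly generated stable $\infty$-category $\C C$ with a symmetric monoidal structure $(\otimes,\unit)$ which preserves colimits in each variable, and whose compact objects coincide with the dualizable ones. We call them \emph{perfect}. Their Grothendieck group is denoted by $K_0(\C C)$, and the dual of a perfect object $M$ by $M^\vee$.

A \emph{finite localization} is given by a localizing tensor ideal generated by perfect objects. Its objects are called \emph{torsion}, and those in its right orthogonal $\C C_L$ are called \emph{local}. We write $L\colon\C C\to\C C_L$ for the left adjoint of the inclusion.
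\end{defn}

We fix these data. Recall from \cite[\S3.3]{hps} that $L\simeq L\unit\otimes-$, that its kernel consists of the torsion objects, and that $\C C_L$ is again a base category. Local objects are closed under colimits and under tensor products with arbitrary objects. Perfect torsion objects generate the torsion objects as a localizing subcategory.

\begin{exm}\label{examples}
We can take $\C C=\Mod(\Bbbk)$ for a commutative ring spectrum $\Bbbk$, and $L=S^{-1}$ for a multiplicative set $S\subset\pi_0\Bbbk$. We can also take $\C C=\QCoh(X)$ for a quasi-compact and quasi-separated scheme $X$, and $\C C_L=\QCoh(U)$ for a quasi-compact open $U\subset X$, see \cite[Theorem 6.8]{rouquier}.
\end{exm}

The $\infty$-category $\Alg(\C C)$ of algebras is compactly generated by the free algebras on perfect objects. The functor $L\colon\Alg(\C C)\to\Alg(\C C_L)$ preserves colimits and finite limits. A $(B,R)$-bimodule is \emph{perfect} if it is compact. Equivalently, it lies in the thick subcategory generated by the bimodules $B\otimes X\otimes R$ with $X$ perfect.

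\begin{defn}
An algebra $B$ in $\C C$ is \emph{proper} if it is perfect in $\C C$, \emph{smooth} if it is perfect as a $B$-bimodule, and \emph{finitely presented} if it is compact in $\Alg(\C C)$. For algebras in $\C C_L$, these terms refer to the base category $\C C_L$. An \emph{isogeny} is an algebra morphism inverted by $L$. A perfect $(LB,LR)$-bimodule \emph{lifts} if it is the localization of a perfect $(B,R)$-bimodule. For $B=R=\unit$, this applies to perfect objects of $\C C_L$.
\end{defn}

\begin{rem}\label{facts}
We will use the following standard results.
\begin{enumerate}
\item The perfect $(LB,LR)$-bimodules which lift are closed under fibers and cofibers. A perfect bimodule lifts if and only if its class in $K_0$ does. See \cite[Theorem 2.1]{neeman} and \cite[Theorem 2.1]{thomason}.
\item The $\infty$-category of perfect $(B,R)$-bimodules commutes with filtered colimits in $B$ and $R$. Indeed, this is clear for mapping spaces between generators, and homotopy idempotents descend to a finite stage and split there.
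\item The space $\Map(B,R)$ of algebra morphisms is naturally equivalent to the fiber over $R$ of the forgetful map from the space of $(B,R)$-bimodules to the space of right $R$-modules \cite[\S\S4.7.1 and 4.8.5]{ha}. We write ${}_fR$ for the bimodule corresponding to $f\colon B\to R$.
\item Let $\Omega_B=\fib(B\otimes B\to B)$. The space of sections of a trivial square-zero extension $B\oplus N\to B$ is naturally equivalent to the space of $B$-bimodule maps $\Omega_B\to N$ \cite[\S\S7.3.4 and 7.3.5]{ha}.
\end{enumerate}
\end{rem}

The next lemma is due to To\"en and Vaqui\'e for DG algebras \cite[Corollary 2.13 and Proposition 2.14]{tv}.

\begin{lem}\label{tv}
In any base category, finitely presented algebras are smooth, and smooth and proper algebras are finitely presented.
\end{lem}

\begin{proof}
If $B$ is finitely presented then $\Omega_B$ is compact by Remark \ref{facts} (4), so $B$ is smooth.

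Let $A$ be smooth and proper. A perfect $(A,R)$-bimodule is perfect as a right $R$-module, since $A$ is proper. The converse holds since, by smoothness, any bimodule $P\simeq A\otimes_AP$ lies in the thick subcategory generated by the $A\otimes X\otimes P$ with $X$ perfect. Hence $\Map(A,R)$ is the fiber over $R$ of the map from perfect $(A,R)$-bimodules to perfect right $R$-modules. It commutes with filtered colimits in $R$ by Remark \ref{facts} (2).
\end{proof}

We also need a form of Milnor patching.

\begin{lem}\label{glue}
Let $B\to E$ be an algebra morphism with local fiber. Let $P$ be a perfect left $LB$-module, $P'$ a perfect left $E$-module, and $LE\otimes_{LB}P\simeq LP'$ an equivalence. These data are induced by a perfect left $B$-module $\widetilde P$.
\end{lem}

\begin{proof}
For any $B$-module $Y$, the map $Y\to E\otimes_BY$ has local fiber, so
\begin{equation}\label{fracture}
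Y\simeq LY\times_{L(E\otimes_BY)}(E\otimes_BY).
\end{equation}
Put $\widetilde P=P\times_{LP'}P'$. Then $L\widetilde P\simeq P$ and $\widetilde P\to P'$ has local fiber. The fiber of $E\otimes_B\widetilde P\to P'$ is therefore local. It is also torsion, so it vanishes. By \eqref{fracture},
$$\Map_B(\widetilde P,Y)\simeq\Map_{LB}(P,LY)\times_{\Map_{LE}(LP',L(E\otimes_BY))}\Map_E(P',E\otimes_BY),$$
and this commutes with filtered colimits in $Y$.
\end{proof}

The lemma applies to bimodules as well, since $B\otimes R^\op\to E\otimes R^\op$ and $B\otimes B^\op\to E\otimes E^\op$ also have local fibers.

Given a perfect object $M$, consider the algebra $E=M^\vee\otimes M=\End(M)^\op$. It acts on $M$ on the right and on $M^\vee$ on the left, and a right $B$-module structure on $M$ is the same as a morphism $B\to E$. For any algebra $R$, let $\langle M\rangle_R$ be the thick subcategory of right $R$-modules generated by the $M\otimes X\otimes R$ with $X$ perfect.

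\begin{lem}\label{morita}
With this notation, the following statements hold.
\begin{enumerate}
\item If $Y\in\langle M\rangle_R$ then $M^\vee\otimes Y$ is a perfect $(E,R)$-bimodule and the evaluation $M\otimes_EM^\vee\otimes Y\to Y$ is an equivalence.
\item If $W\in\langle M\rangle_\unit$ then $M^\vee\otimes W\otimes M$ is a perfect $E$-bimodule.
\item Let $Y$ be a perfect right $R$-module such that $LY$ is in the thick subcategory generated by $L\langle M\rangle_R$. Then $Y\in\langle M\oplus T\rangle_R$ for some perfect torsion object $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $Y=M\otimes X\otimes R$, where $M^\vee\otimes Y=E\otimes X\otimes R$. Part (2) is clear for $W=M\otimes X\otimes M^\vee$, and these objects generate $\langle M\rangle_\unit$ because $M$ is a retract of $M\otimes M\otimes M^\vee$.

For (3), consider the localizing subcategory generated by $\langle M\rangle_R$ and the modules $T\otimes R$, with $T$ perfect and torsion. It contains all torsion modules. Hence it contains a module if and only if it contains its localization, so it contains $Y$. Since $Y$ is compact, it lies in the thick subcategory spanned by finitely many generators \cite[Lemma 2.2]{neeman}.
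\end{proof}

\section{Finitely presented models}\label{fp}

In this section we determine when a morphism $D\to LE$, with $D$ finitely presented, comes from a finitely presented model of $D$.

\begin{defn}
Let $Z\to B$ be a map of $B$-bimodules. Together with the zero map, it defines two morphisms under $B$ from the tensor algebra $T_B(Z)$ to $B$. We denote their push-out by $B\cell Z$.
\end{defn}

For any algebra $R$ under $B$, the space $\Map_{B/}(B\cell Z,R)$ is the space of nullhomotopies of the $B$-bimodule map $Z\to B\to R$. In particular, a map $Z\to\fib(B\to R)$ induces a morphism $B\cell Z\to R$, and the composite $Z\to\fib(B\cell Z\to R)$ is null. This construction commutes with $L$. If $Z$ is perfect then $T_B(Z)$ is compact under $B$. If in addition $B$ is finitely presented then so is $B\cell Z$.

\begin{lem}\label{torsioncells}
Let $B\to G$ be an isogeny with $B$ finitely presented. Then $G$ is a filtered colimit of finitely presented algebras $B_j$ such that all $B_j\to G$ are isogenies.
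\end{lem}

\begin{proof}
Consider the factorizations $B\to B_j\to G$ into isogenies with $B_j$ finitely presented. They form an essentially small $\infty$-category with finite colimits, which is therefore filtered. The fiber $Y$ of $\colim B_j\to G$ is torsion. Any map $T\to Y$ from a perfect torsion object factors through some $\fib(B_j\to G)$. The algebra $B_j\cell(B_j\otimes T\otimes B_j)$ is another such factorization, and the map becomes null there. Hence $Y=0$.
\end{proof}

A retract of an algebra is obtained from it by attaching just one cell.

\begin{lem}\label{retract}
Let $s\colon D\to G$ and $r\colon G\to D$ be algebra morphisms with $rs\simeq\mathrm{id}$. Let $J=\fib(r)$ and $Z=J\otimes_DG$. The $G$-bimodule map $\mu\colon Z\to J$ given by the right action induces an equivalence $G\cell Z\simeq D$.
\end{lem}

\begin{proof}
Let $f\colon G\to R$ be a morphism. We regard $R$ as an algebra under $D$ via $fs$. We must show that
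\begin{equation}\label{yoneda}
\Map_{G/}(D,R)\To\Map_{G/}(G\cell Z,R)
\end{equation}
is an equivalence. By adjunction, the target is the space of nullhomotopies of the $(G,D)$-bimodule map $J\to G\to R$. This is the fiber over $f$ of
\begin{equation}\label{restriction}
r^*\colon\Map_{(G,D)}(D,R)\To\Map_{(G,D)}(G,R).
\end{equation}
With this description, \eqref{yoneda} sends an algebra morphism to its underlying bimodule map.

The source of \eqref{yoneda} is the fiber over $f$ of $r^*\colon\Map_{D/}(D,R)\to\Map_{D/}(G,R)$. Since $\Map_{D/}(D,R)$ is contractible, this is the space of paths from $fsr$ to $f$ in $\Map_{D/}(G,R)$. By Remark \ref{facts} (3), it is the fiber over the identity of the restriction along $s$,
\begin{equation}\label{paths}
\Map_{(G,R)}({}_{fsr}R,{}_fR)\To\Map_{(D,R)}(R,R).
\end{equation}
Notice that the maps in this fiber are automatically invertible. Now ${}_{fsr}R=D\otimes_DR$, where $D$ is regarded as a $(G,D)$-bimodule, so \eqref{restriction} and \eqref{paths} have the same source by adjunction. Both targets are $\Map_{(D,D)}(D,R)$, and both maps are restriction along $s$. Under these identifications, the path attached to an algebra morphism $D\to R$ is the induced map $D\otimes_DR\to R$, which is adjoint to its underlying bimodule map. Hence \eqref{yoneda} is an equivalence.
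\end{proof}

The main result of this section plays the role of N\'eron's smoothening process. It provides a smooth model to which a given point extends.

\begin{thm}\label{neron}
Let $D$ be a finitely presented algebra in $\C C_L$, $E$ an algebra in $\C C$, and $\varphi\colon D\to LE$ a morphism. The following statements are equivalent:
\begin{enumerate}
\item The perfect $LE$-bimodule $LE\otimes_DLE$ lifts.
\item The morphism $\varphi$ is the localization of a morphism $B\to E$ with $B$ finitely presented.
\item The algebra $\widetilde D=D\times_{LE}E$ is a filtered colimit of finitely presented algebras $B_j$ such that all $B_j\to\widetilde D$ are isogenies.
\end{enumerate}
\end{thm}

\begin{proof}
Notice that $L\widetilde D\simeq D$. Statement (2) says that $\widetilde D$ receives an isogeny from a finitely presented algebra, so $(2)\Leftrightarrow(3)$ by Lemma \ref{torsioncells}. If (2) holds then $E\otimes_BE$ is a lift as in (1), since $B$ is smooth.

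Assume (1). Write $\widetilde D$ as a filtered colimit of finitely presented algebras. Since $D$ is finitely presented, there is one of them, $B_0\to\widetilde D$, whose localization
$$r\colon G=LB_0\To D$$
has a section $s$. Let $\mu\colon Z\to J$ be as in Lemma \ref{retract}. We are going to lift this cell.

There is a fiber sequence of $G$-bimodules
$$Z\To G\otimes_DG\To D\otimes_DG.$$
The middle term is the extension of scalars of the diagonal $D$-bimodule along $(s,s)$. The last term is ${}_{sr}G$, the extension of scalars of the diagonal $G$-bimodule along $(\mathrm{id},sr)$. Both are perfect since $D$ and $G$ are smooth, so $Z$ is perfect. Extending scalars along $\varphi r$ on both sides, and using $rs\simeq\mathrm{id}$, we obtain a fiber sequence
$$LE\otimes_GZ\otimes_GLE\To LE\otimes_DLE\To LE\otimes_GLE.$$
Here the middle term lifts by hypothesis, and the last one lifts to $E\otimes_{B_0}E$. Hence the first one lifts, by Remark \ref{facts} (1).

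Consider the algebra
$$\widetilde G=G\times_D\widetilde D\simeq G\times_{LE}E.$$
The morphism $\widetilde G\to E$ has local fiber, so $Z$ lifts to a perfect $\widetilde G$-bimodule by Lemma \ref{glue}. The morphism $B_0\to\widetilde G$ is an isogeny, so $\widetilde G\simeq\colim G_j$ with $G_j$ finitely presented and $LG_j\simeq G$, by Lemma \ref{torsioncells}. By Remark \ref{facts} (2), $Z$ lifts to a perfect $G_j$-bimodule $Z_j$ for some $j$.

Put $J_j=\fib(G_j\to\widetilde D)$. Then $\colim J_j\simeq\fib(\widetilde G\to\widetilde D)\simeq J$, and each map $J_j\to J$ is a localization. After increasing $j$ and extending scalars in $Z_j$, the composite $Z_j\to Z\to J$ factors through a $G_j$-bimodule map $Z_j\to J_j$. The localization of this map is $\mu$. We obtain a finitely presented algebra with a morphism
$$B=G_j\cell Z_j\To\widetilde D,$$
whose localization is the equivalence $G\cell Z\simeq D$ of Lemma \ref{retract}. This proves (2).
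\end{proof}

\section{Proper models}\label{proper}

Right $B$-modules form an $\infty$-category tensored over $\C C$. Hence any right $B$-module $M$ has an endomorphism algebra $\End_B(M)$ in $\C C$, the \emph{commutant} of $B$, and $M$ is an $(\End_B(M),B)$-bimodule \cite[\S4.7.1]{ha}.

\begin{lem}\label{commutant}
Let $B$ be a smooth algebra and $M$ a right $B$-module with perfect underlying object. Then $\End_B(M)$ is a proper model of $\End_{LB}(LM)$.
\end{lem}

\begin{proof}
For a $B$-bimodule $Y$, consider the object $\Hom_B(M\otimes_BY,M)$ of $\C C$ and the comparison map
$$L\Hom_B(M\otimes_BY,M)\To\Hom_{LB}(LM\otimes_{LB}LY,LM).$$
If $Y=B\otimes X\otimes B$ with $X$ perfect, this object is $(M\otimes X)^\vee\otimes M$, which is perfect, and the map is an equivalence. The same then holds for all perfect $Y$, in particular for $Y=B$.
\end{proof}

\begin{thm}\label{extension}
Let $D$ be a finitely presented algebra in $\C C_L$, let $N$ be a right $D$-module with perfect underlying object, and let $A=\End_D(N)$. Suppose that the underlying objects of $N$ and $A$ lift. Then $A$ has a proper model.

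Moreover, let $R$ be an algebra in $\C C$, $P$ a perfect $(D,LR)$-bimodule, and $N\otimes_DP\simeq LR$ an equivalence of right $LR$-modules. The morphism $f\colon A\to LR$ defined by the left action of $A$ on $N\otimes_DP$ is the localization of a morphism $A'\to R$ from a proper model.
\end{thm}

\begin{proof}
The first statement is the case $R=0$ and $P=0$ of the second one.

Put $W=N\otimes_DN^\vee$. Since $D$ is smooth, $W$ lies in the thick subcategory generated by the objects $N\otimes X\otimes N^\vee$, with $X$ perfect in $\C C$. In particular, it is perfect in $\C C_L$. Its dual is $A$, so $W$ lifts to a perfect object $\widetilde W$. Similarly, since $P$ is perfect, $LR\simeq N\otimes_DP$ lies in the thick subcategory generated by the modules $N\otimes X\otimes LR$.

Choose a lift $M$ of $N$. By Lemma \ref{morita} (3), after adding a perfect torsion summand to $M$, we can suppose that
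$$\widetilde W\in\langle M\rangle_\unit,\qquad R\in\langle M\rangle_R.$$
Let $E=M^\vee\otimes M$, and let $\varphi\colon D\to LE$ be given by the action on $N$. We have
$$LE\otimes_DLE\simeq N^\vee\otimes W\otimes N\simeq L(M^\vee\otimes\widetilde W\otimes M),$$
so this bimodule lifts, by Lemma \ref{morita} (2). By Theorem \ref{neron},
$$\widetilde D=D\times_{LE}E\simeq\colim B_j,$$
where the $B_j$ are finitely presented models of $D$. They act on $M$ through $E$.

We also have $LE\otimes_DP\simeq N^\vee\otimes LR$, and $M^\vee\otimes R$ is a perfect $(E,R)$-bimodule by Lemma \ref{morita} (1). Lemma \ref{glue} glues $P$ and $M^\vee\otimes R$ to a perfect $(\widetilde D,R)$-bimodule $\widetilde P$. It is induced from a perfect $(B_j,R)$-bimodule $P_j$ for some $j$. By Lemma \ref{morita} (1) again, there is an equivalence of right $R$-modules
\begin{equation}\label{trivialization}
M\otimes_{B_j}P_j\simeq M\otimes_{\widetilde D}\widetilde P\simeq M\otimes_EM^\vee\otimes R\simeq R,
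\end{equation}
whose localization is the given equivalence $N\otimes_DP\simeq LR$.

By Lemmas \ref{tv} and \ref{commutant}, $A'=\End_{B_j}(M)$ is a proper model of $A$. It acts on the left of the right $R$-module \eqref{trivialization}. This action is a morphism $A'\to R$ with localization $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition in (1) is clearly necessary. Assume that it holds, so that the underlying object of $A$ lifts. The algebra $A$ is finitely presented by Lemma \ref{tv}. Given $f\colon A\to LR$, the bimodule $P={}_fLR$ is perfect since $A$ is smooth. Theorem \ref{extension} with $D=N=A$ shows that $A$ has a proper model, which proves (1), and that $f$ comes from a morphism $A'\to R$ with $A'$ a proper model.

Let $\C E$ be the $\infty$-category of pairs $c=(R,f\colon A\to LR)$. It has finite limits since $L$ preserves them. Proper models form an essentially small full subcategory $\C M\subset\C E$, and we have just seen that any object of $\C E$ receives a morphism from an object of $\C M$. A finite diagram in $\C M_{/c}$ has a limit in $\C E_{/c}$, hence it has a cone in $\C M_{/c}$. Therefore $\C M_{/c}$ is cofiltered, and in particular weakly contractible. Taking $R=0$ we see that $\C M$ is cofiltered. The fiber over $f$ of the map in (2) is
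$$\colim_{A'\in\C M^\op}\Map_{\C E}(A',c)\simeq|\C M_{/c}|\simeq *.$$
This proves (2).

For (3), write $A'$ as a filtered colimit of finitely presented algebras $B_i$. Since $A$ is finitely presented, the equivalence $A\to LA'$ factors through some $LB_i$. This makes $B_i\to A'$ a morphism in $\C E$, and $B_i$ receives a morphism from some $A''\in\C M$.
\end{proof}

\begin{cor}\label{raynaud}
Let $\C P$ be the $\infty$-category of proper algebras in $\C C$ with smooth localization, and $\C S$ that of smooth and proper algebras in $\C C_L$ whose underlying object lifts. The functor $L\colon\C P\to\C S$ exhibits $\C S$ as the localization of $\C P$ at the isogenies.
\end{cor}

\begin{proof}
Let $\Phi$ be a functor from $\C P$ to a complete $\infty$-category. Since the $\infty$-categories $\C M_{/c}$ above are weakly contractible, the right Kan extension $L_*\Phi$ sends $A$ to the limit of $\Phi$ over its proper models. These form a weakly contractible $\infty$-category whose morphisms are all isogenies. Hence, if $\Phi$ inverts isogenies, the counit $L^*L_*\Phi\to\Phi$ is an equivalence. Moreover, $L^*$ is conservative because $L$ is essentially surjective. Therefore $L^*$ identifies functors on $\C S$ with functors on $\C P$ inverting isogenies. The case of an arbitrary target follows from the Yoneda embedding and the essential surjectivity of $L$.
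\end{proof}

For schemes we obtain a compactification theorem for non-commutative families.

\begin{cor}
Let $X$ be a quasi-compact and quasi-separated scheme and $U\subset X$ a quasi-compact open subscheme. Any smooth and proper algebra $A$ over $U$ is Morita equivalent to the restriction of a proper algebra over $X$. If $X$ is noetherian and regular, then $A$ itself is such a restriction.
\end{cor}

\begin{proof}
The algebra $A\otimes\End(\mathcal O_U\oplus\Sigma\mathcal O_U)$ is smooth, proper, and Morita equivalent to $A$, and its class in $K_0(U)$ vanishes. If $X$ is noetherian and regular then $K_0(X)\to K_0(U)$ is surjective.
\end{proof}

\begin{exm}
The obstruction in Theorem \ref{main} (1) does occur. Let $X$ be the spectrum of the local ring of $\mathbb A^2_{\mathbb C}/\{\pm1\}$ at the singular point, and $U$ the complement of that point. The quotient map defines an \'etale algebra $A=\mathcal O_U\oplus\mathcal L$, where $\mathcal L$ is a non-trivial line bundle. Its class does not come from $K_0(X)=\mathbb Z$, since $\det A=\mathcal L$.
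\end{exm}

\section{Algebra structures on a given module}\label{given}

In this section $\C C=\Mod(\Bbbk)$ and $L=S^{-1}$. The commutants of the previous section may contain a lot of torsion, and our aim is to remove it. We use the following case of Burklund's theorem: for any $s\in\pi_0\Bbbk$, the cofiber $\Bbbk/s^4$ has an algebra structure whose unit is the canonical map. This is \cite[Theorem 1.4]{burklund} applied to the square $v=s^2$.

\begin{defn}
Given algebras $B$ and $Q$, the \emph{pinching} of $B$ along $Q$ is the algebra
$$B_Q=B\times_{B\otimes Q}Q.$$
\end{defn}

For an order $B$ and $Q=\mathbb Z/n$, this is $\mathbb Z+nB$. In general, let $I=\fib(\Bbbk\to Q)$ and let $\overline B$ be the cofiber of the unit of $B$. The fiber of $B_Q\to Q$ is $B\otimes I$. Comparing with $\Bbbk_Q=\Bbbk$, we see that the cofiber of the unit of $B_Q$ is $\overline B\otimes I$, and that it maps to $\overline B$ through $I\to\Bbbk$. If $Q$ is perfect and torsion, and $B$ is proper, then $B_Q\to B$ is an isogeny between proper algebras.

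Given $s\in S$, define a tower of algebras by
$$Q_0=\Bbbk/s^4,\qquad Q_{m+1}=(Q_m)_{Q_m}\To Q_m.$$
By induction, the unit of $Q_m$ is the canonical map $\Bbbk\to\Bbbk/s^{2^{m+2}}$. In particular, its fiber is free of rank one. The following lemma is a form of pro-idempotence of this tower, compare \cite{dl} and \cite{mw}.

\begin{lem}\label{tower}
Let $R$ be any algebra.
\begin{enumerate}
\item Any $(Q_m,R)$-bimodule $Y$ becomes a retract of the induced bimodule $Q_m\otimes Y$ after restriction to $Q_{m+1}$.
\item Any map of right $R$-modules between $(Q_m,R)$-bimodules underlies a map of $(Q_{m+1},R)$-bimodules.
\item Any right $R$-module on which a power of $s$ is null underlies a $(Q_m,R)$-bimodule for some $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=Q_m$, and let $p_1,p_2\colon Q_{m+1}\to Q$ be the two projections. The map in the tower is $p_1$. The algebra $Q\otimes Q$ acts on $Q\otimes Y$ factorwise. The unit $Y\to Q\otimes Y$ is linear for the second copy of $Q$, and the action $a\colon Q\otimes Y\to Y$ is linear for the first one. The two resulting actions of $Q_{m+1}$ on $Q\otimes Y$ agree, by definition of $Q_{m+1}$. We obtain bimodule maps
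$$p_2^*Y\To Q\otimes Y\stackrel{a}\To p_1^*Y.$$
The composite lies over the identity of $Y$, so it is invertible. Hence $a$ has a $Q_{m+1}$-linear section $\sigma$ lying over the unit. This proves (1). A map $g$ of right $R$-modules underlies $a(Q\otimes g)\sigma$, which proves (2).

If $g$ is already $Q$-linear then $a(Q\otimes g)\sigma\simeq ga\sigma\simeq g$. Therefore, a bimodule map which is null as a map of right $R$-modules becomes null over $Q_{m+1}$. Now, a module as in (3) is a retract of a $(Q_m,R)$-bimodule for large $m$, namely of its tensor product with $Q_m$. The corresponding idempotent lifts to a bimodule map over $Q_{m+1}$. This map is a homotopy idempotent over $Q_{m+2}$, where it splits.
\end{proof}

\begin{rem}\label{stabilizer}
Let $N$ be a $(B,R)$-bimodule and $\tau\colon R\to N$ a map of right $R$-modules. The pull-back $B\times_NR$ of $\tau$ and $b\mapsto b\,\tau(1)$ is an algebra, and its projection to $B$ is an algebra morphism. Indeed, consider the $\infty$-category of triples formed by a right $B$-module $Y$, a right $R$-module $Y'$, and a map $Y'\to Y\otimes_BN$. It is tensored over $\C C$, and the pull-back is the endomorphism algebra of $(B,R,\tau)$.
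\end{rem}

\begin{proof}[Proof of Theorem \ref{lattice}]
If $A$ is smooth then it has a proper model by Theorem \ref{main}. Let $B$ be any proper model. The connecting map $\overline B\to\Sigma\Bbbk$ vanishes after localization, so it is killed by some $s\in S$. Pinching along $\Bbbk/s^4$ multiplies it by $s^4$. Hence we can suppose that $B\simeq\Bbbk\oplus\overline B$ as a module under $\Bbbk$.

Clearing denominators in $LF\simeq L\overline B$, we obtain a cofiber sequence
$$F\To\overline B\To T$$
with $T$ perfect and torsion. Choose a new $s\in S$ which is null on $T$, and consider its tower. By Lemma \ref{tower} (3), $T$ is a left $Q_m$-module for some $m$. Put $R=Q_{m+1}^\op$. Then $T$ is a right $R$-module, and $s$ is null on it as such, by Lemma \ref{tower} (1). A power of $s$ is also null on the right $R$-module $R$. By Lemma \ref{tower} (2) and (3), there is a term $Q$ of the tower such that $R$ and $T$ are $(Q,R)$-bimodules and the $R$-linear extension
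$$g\colon\overline B\otimes R\To T$$
of $\overline B\to T$ is a bimodule map. Here $Q$ acts on the source through the factor $R$. Let $H=\fib(g)$ and $I=\fib(\Bbbk\to Q)$.

The fiber $B\otimes I$ of $B_Q\to Q$ is a left $B_Q$-module through $B_Q\to B$. We thus have a map of $(B_Q,R)$-bimodules
$$B\otimes I\otimes R\To B_Q\otimes R.$$
The action of $B$ on the source extends to an action of $B\otimes Q$, with $Q$ acting on $R$. The two composites $B_Q\to B\otimes Q$ agree. Hence the action of $B_Q$ on the source is also the restriction, along $B_Q\to Q$, of the action of $Q$ on the last factor. For this action, the map $H\otimes I\to B\otimes I\otimes R$ given by the summand $\overline B$ of $B$ is linear. Let $N$ be the cofiber of the composite map of $(B_Q,R)$-bimodules
$$H\otimes I\To B_Q\otimes R.$$

As a module, $B_Q\simeq\Bbbk\oplus(\overline B\otimes I)$. Therefore $N\simeq R\oplus(T\otimes I)$ as a right $R$-module. Let $\tau\colon R\to N$ be the inclusion of the first summand, which is induced by the unit of $B_Q$. The algebra $A'=B_Q\times_NR$ of Remark \ref{stabilizer} has as underlying module the fiber of
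$$\Bbbk\oplus(\overline B\otimes I)\To T\otimes I.$$
This map vanishes on the first summand and is induced by $\overline B\to T$ on the second one. Hence $A'\simeq\Bbbk\oplus(F\otimes I)\simeq\Bbbk\oplus F$. The morphisms $A'\to B_Q\to B$ are isogenies, so $A'$ is a model of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
In all three cases, $A\simeq\End_D(N)$ for a perfect module $N$ over a smooth and proper DG algebra $D$. This is trivial in case (1). In case (2), Orlov \cite{orlov} embeds the perfect $A$-modules fully faithfully in the perfect complexes on a smooth projective scheme. In case (3), Kuznetsov and Lunts \cite[Theorem 1.4]{kl} embed the perfect complexes on the scheme in a smooth and proper DG category.

Any perfect $\mathbb Q$-module lifts to a finite wedge of spheres. Hence $A$ has a proper model over $\mathbb S$, by Lemma \ref{tv} and Theorem \ref{extension}. If $A\neq0$ then its unit splits, and we apply Theorem \ref{lattice} with $F$ a wedge of spheres. If $A$ is an ordinary algebra then the resulting model $A'$ is a wedge of $0$-spheres, so it is the Moore spectrum of the order $\pi_0A'\subset A$.
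\end{proof}

\section{Non-smooth algebras}\label{nonsmooth}

We now prove Theorem \ref{sharp}. A proper model over $\mathbb S$ induces one over $\mathbb Z_{(p)}$, and a morphism from it to a $\mathbb Z_{(p)}$-algebra extends to the induced model. Hence it is enough to consider a discrete valuation ring $V$, with uniformizer $\pi$ and fraction field $K$. Here $\C C=\Mod(V)$ and $L=-\otimes_VK$.

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
Smooth algebras have the extension property by Theorem \ref{main}. Suppose that $A$ has this property and is not smooth. Taking $R=0$, we obtain a proper model $B$.

Let $F_n\to B$ be the part of the unnormalized bar resolution in simplicial degrees $\leq n$, so that $F_0=B\otimes B$ and $F_n/F_{n-1}\simeq\Sigma^nB^{\otimes(n+2)}$. Let $\alpha_n\colon B\to N_n$ be its cofiber. The bimodules $N_n$ are perfect over $V$, and $\colim N_n=0$. Each $L\alpha_n$ is non-zero, since otherwise $A$ would be a retract of the perfect bimodule $LF_n$.

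Put $N=\bigoplus_nN_n$. The endomorphism $1-\mathrm{shift}$ of $N$ is invertible, because its cofiber is $\colim N_n$. Applying its inverse to $(\alpha_0,0,0,\dots)$, we obtain a bimodule map $B\to N$ whose components are all the $\alpha_n$.

Bimodule maps $B\to N_n$ are computed by the $V$-linear dual of the Hochschild complex $C(B,N_n^\vee)$, and similarly over $K$. Since $L\alpha_n\neq0$, there is a class $z_n\in H_0C(B,N_n^\vee)$ with $\langle\alpha_n,z_n\rangle\neq0$. Let $d_n$ be the valuation of this scalar, and choose $\ell_n\geq1$ such that $z_n$ comes from simplicial degrees $\leq\ell_n$. Put
$$c_n=d_n+n\ell_n^2.$$
Rescaling the summands of $LN$, we obtain a bimodule map $\beta\colon A\to LN$ with components $\pi^{-c_n}L\alpha_n$. All of them kill the unit in $H_0$, so $\beta$ vanishes on $A\otimes A$ and factors as $A\to\Sigma\Omega_A\to LN$. By Remark \ref{facts} (4), this factorization defines a morphism over $A$,
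$$f\colon A\To LR,\qquad R=B\oplus\Sigma^{-1}N.$$

By hypothesis, $f$ comes from a morphism $A'\to R$ with $A'$ a proper model. Such a morphism consists of an isogeny $u\colon A'\to B$ and an $A'$-bimodule map $\Sigma\Omega_{A'}\to N$. Therefore, each $\pi^{-c_n}L\alpha_n$ is the localization of an $A'$-bimodule map $\alpha_n'\colon A'\to N_n$.

The cofiber of $u$ is perfect and torsion, so some $\pi^e$ is null on it. The homology of the cofiber of $N_n^\vee\otimes u^{\otimes i}$ is then killed by $\pi^{ei}$. Since $1+\cdots+\ell_n\leq\ell_n^2$, the class $\pi^{e\ell_n^2}z_n$ comes from some $z_n'\in H_0C(A',N_n^\vee)$. The scalar $\langle\alpha_n',z_n'\rangle$ belongs to $V$ and has valuation
$$d_n+e\ell_n^2-c_n=(e-n)\ell_n^2.$$
This is negative for $n>e$, a contradiction.
\end{proof}

We finish with an algebra which has no proper model at all. It is built from a variant of Whitney's example of a family of lines with varying cross-ratios \cite{whitney}. Assume that $K$ has characteristic zero. From now on we use cohomological grading.

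Let $H$ be a finite-dimensional minimal $A$-infinity algebra, with operations $b_n$ on its suspension. Its \emph{deformation ring} is the quotient of the ring of formal functions on $H^1$ by the components of
$$\kappa(x)=\sum_{n\geq2}b_n(x,\dots,x)\in H^2.$$
It only depends on the quasi-isomorphism class of $H$. Indeed, an $A$-infinity isomorphism $(g_n)$ induces the formal change of coordinates $x\mapsto\sum g_n(x,\dots,x)$, which identifies the two ideals.

Consider the ring
\begin{align*}
\mathcal O&=K[[t,u,v]]\big/\big((u,v)^6,\;uv(u-v)(u-(2+t)v)(u-\gamma(t)v)\big),\\
\gamma(t)&=3+\sum_{n\geq1}\pi^{-n^2}t^n.
\end{align*}
It is defined by eight equations in three variables. Let $H^1=K^3$ and $H^2=K^8$, and choose multilinear maps $b_n\colon(H^1)^{\otimes n}\to H^2$ such that the components of $\kappa$ are these equations. Let all other operations on $H^1\oplus H^2$ be zero. The $A$-infinity relations hold because any composite of two operations vanishes. Adjoining a unit, we obtain a proper algebra $A$ with deformation ring $\mathcal O$. The following result completes the proof of Theorem \ref{sharp}.

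\begin{prop}
The algebra $A$ has no proper model over $V$.
\end{prop}

\begin{proof}
Suppose that it has one. By homotopy transfer \cite{markl}, we can take it to be an $A$-infinity structure on a bounded complex of finitely generated free $V$-modules. Extend scalars to $K$ and transfer the structure to cohomology. The resulting operation $b_n$ is a sum over trees with $n$ leaves. Each term is a composite of integral operations and of at most $2n$ copies of three fixed $K$-linear maps. Hence there is a constant $c$ such that $\pi^{cn}b_n$ is integral for all $n$, and $\kappa$ converges near the origin.

Replace $K$ with its completion. It follows that $\mathcal O$ is the completion of a quotient $\mathcal O'$ of the ring $K\{x_1,x_2,x_3\}$ of convergent power series. The ring $\mathcal O'$ is excellent and henselian. By excellence, its nilradical $\mathfrak n$ generates the nilradical $(u,v)$ of $\mathcal O$. Therefore $\mathcal O'/\mathfrak n$ is regular of dimension one, so it is a ring $K\{y\}$ of convergent series, with completion $K[[t]]$.

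The module $\mathfrak n/\mathfrak n^2$ is free of rank two over $K\{y\}$, we have $\mathfrak n^6=0$, and the kernel of $\operatorname{Sym}^5(\mathfrak n/\mathfrak n^2)\to\mathfrak n^5$ is generated by one binary quintic. All this can be checked after completion, where the quintic becomes the one defining $\mathcal O$, up to a unit and a change of basis. At $y=0$ it has five distinct $K$-rational roots. By Hensel's lemma, its five roots are defined over $K\{y\}$. Their cross-ratios $2+t$ and $\gamma(t)$ thus belong to $K\{y\}$. In particular $t$ is a convergent coordinate, so $K\{y\}=K\{t\}$ by the inverse function theorem. Hence $\gamma\in K\{t\}$. This is impossible, since $\gamma$ has radius of convergence zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{burklund} R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem{dl} D.~G.~Davis and T.~Lawson, \emph{Commutative ring objects in pro-categories and generalized Moore spectra}, Geom. Topol. \textbf{18} (2014), 103--140.

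\bibitem{wall} A.~I.~Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint.

\bibitem{inverse} A.~I.~Efimov, \emph{Localizing invariants of inverse limits}, preprint, 2025.

\bibitem{rigidity} A.~I.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.

\bibitem{hps} M.~Hovey, J.~H.~Palmieri, and N.~P.~Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem{kl} A.~Kuznetsov and V.~A.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. IMRN (2015), no.~13, 4536--4625.

\bibitem{ha} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{markl} M.~Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative) structures}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006), 139--151.

\bibitem{mw} S.~Meyer and F.~Wagner, \emph{$q$-Hodge complexes and refined $\operatorname{TC}^-$}, arXiv:2410.23115.

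\bibitem{muro} F.~Muro, \emph{Moduli spaces of algebras over nonsymmetric operads}, Algebr. Geom. Topol. \textbf{14} (2014), 1489--1539.

\bibitem{neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem{orlov} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. \textbf{366} (2020), 107096.

\bibitem{raynaud} M.~Raynaud, \emph{G\'eom\'etrie analytique rigide d'apr\`es Tate, Kiehl,\dots}, M\'em. Soc. Math. France \textbf{39--40} (1974), 319--327.

\bibitem{rouquier} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{thomason} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

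\bibitem{tt} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, pp.~247--435.

\bibitem{toen} B.~To\"en, \emph{Anneaux de d\'efinition des dg-alg\`ebres propres et lisses}, Bull. Lond. Math. Soc. \textbf{40} (2008), 642--650.

\bibitem{tv} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 387--444.

\bibitem{hagII} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry. II. Geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~902.

\bibitem{whitney} H.~Whitney, \emph{Local properties of analytic varieties}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, pp.~205--244.

\end{thebibliography}

\end{document}
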